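# Supernova neutrino three-flavor evolution with analytically predicted spectral splits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-interacting neutrinos and antineutrinos from a core-collapse supernova are studied in the single-angle approximation. For a self-interaction potential $\mu\propto1/r$, the final three-flavor spectra are obtained exactly, for arbitrary mixing angles, input spectra and degree of adiabaticity. With equal muonic and tauonic inputs, every split lies where the cumulative lepton number of the input spectrum crosses one of two explicit levels. For slowly decreasing potentials of general shape, including $r^{-4}$, the same rule is proved for single-crossed spectra with two active flavors, the level being fixed by the linear growth rate. In particular, the low-energy antineutrino split is predicted a priori.

## 1. Introduction

Neutrino self-interactions in a supernova (SN) can exchange the spectra of different flavors over energy intervals with sharp edges, called spectral splits. Fogli, Lisi, Marrone and Tamborra [1] solved the three-flavor single-angle equations numerically in inverted hierarchy. They found a neutrino split at $E_c\simeq7$ MeV and an antineutrino split at $\overline E_c\simeq3$–4 MeV. Lepton number conservation gives one relation between these energies, and $\overline E_c$ was left unpredicted.

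We supply the missing relation. In terms of the unoscillated fluxes $F^0_\alpha$, normalized to unit total number, it reads

$$\int_0^{\overline E_c}(\overline F^0_e-\overline F^0_x)\,dE=|\ell|,\qquad \int_0^{E_c}(F^0_e-F^0_x)\,dE=\Delta+|\ell|, \tag{1}$$

where $\Delta$ is the net electron lepton number. To leading order in the logarithm of the small mixing angle $\theta$,

$$|\ell|=\frac{\ln(1/\theta^2)}{2\pi}\left\langle\frac{d}{dr}\frac1\mu\right\rangle , \tag{2}$$

where the radial average is weighted with the growth rate of the flavor instability. These equations are a special case of a rule for any number of splits, which we derive under the conditions stated below.

Splits were discovered numerically in [2]. The adiabatic solution of [3] locates one split per conserved lepton number, and was extended to three flavors in [4]. The antineutrino split was found to depend on $\theta$ in [5]. Dasgupta, Dighe, Raffelt and Smirnov [6] showed that swaps form around unstable spectral crossings and normally have two edges. They argued that the edges are set by adiabatic invariants and by the delayed onset, and constructed the nutating solution for antisymmetric spectra. Analytic conditions for some split patterns were proposed in [7], and multiple three-flavor splits were studied in [8]. We know of no earlier formula for all the edges.

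Our methods also have precedents. At constant $\mu$ the equations are an integrable Gaudin model [9], and the quantum model stays integrable for a coupling inversely proportional to time [10]. The closest result is by Zabalo, Wu, Pixley and Yuzbashyan [11], who found the late-time state of such a superconductor starting from its ground state. In neutrino language, they obtained Eqs. (10) and (11) below for two flavors and a spectrum without crossings, which has a single split. Related quantum models are solved in [12]. We treat three flavors and spectra of either sign, which can be unstable and produce several splits. The linear system of Sec. 3 is that of Jimbo, Miwa, Môri and Sato [13]; see [14] for connection formulas based on it. Section 6 adapts ideas from modulation theory [15] and delayed bifurcations [16].

Section 2 fixes the framework, and Sec. 3 constructs a set of conserved quantities. The exact fluxes are derived in Sec. 4 and interpreted in Sec. 5. Section 6 treats general radial profiles, and Sec. 7 summarizes.

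All results concern the stationary, single-angle, mean-field equations. In a real SN, symmetry-breaking instabilities are expected to disrupt the splits (see [17] and references therein). They are outside the present analysis.

## 2. Neutrino parameters and SN scenario

### 2.1 Neutrino parameters

Let $B$ be the squared mass matrix in units of $\Delta m^2$, with eigenvalues $b_-<b_m<b_+$ and eigenstates $\nu_-,\nu_m,\nu_+$. In inverted hierarchy $\nu_-=\nu_3$. The mixing matrix $U$ is arbitrary.

Ordinary matter is not included explicitly. As in [6], dense matter may be represented approximately by small effective mixing angles.

### 2.2 Supernova model

The spectrum is divided into any finite number $N$ of bins, with frequencies $\omega_j=\pm\Delta m^2/2E_j$. Negative values denote antineutrinos. We order the bins and choose real points between them:

$$x_0<\omega_1<x_1<\dots<\omega_N<x_N .$$

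Bin $j$ has a Hermitian density matrix $\rho_j$, taken with a minus sign (and transposed) for antineutrinos. At the starting radius $R$, the matrices $\rho_j^0$ are diagonal in flavor. The cumulative lepton numbers are

$$G^\alpha_k=\sum_{j\le k}(\rho^0_j)_{\alpha\alpha}\qquad(\alpha=e,\mu,\tau).$$

When the muonic and tauonic inputs coincide ($\mu=\tau=x$), we write

$$G_k=G_k^e-G_k^x,\qquad g_j=G_j-G_{j-1},\qquad \Delta=G_N .$$

For narrow bins, $G_k$ becomes

$$G(\omega)=\begin{cases}-\int_0^E(\overline F^0_e-\overline F^0_x)\,dE' & (\omega<0),\\[2pt] \Delta-\int_0^E(F^0_e-F^0_x)\,dE' & (\omega>0).\end{cases} \tag{3}$$

## 3. Three-flavor formalism

The evolution equations are

$$i\,\partial_r\rho_j=[\omega_jB+\mu(r)D,\ \rho_j],\qquad D=\sum_j\rho_j . \tag{4}$$

Summing over $j$ shows that the diagonal elements of $D$ in the mass basis are conserved.

In Secs. 3–5 we take $\mu=\gamma/r$, with any $\gamma>0$, and set $\beta=2\pi\gamma$. For complex $z$, define

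$$H=zB+\frac{\gamma}{r}D,\qquad A=rB+\gamma\sum_j\frac{\rho_j}{z-\omega_j}.$$

Equation (4) gives $\partial_rA-\partial_zH+i[H,A]=0$; the terms in $[B,D]$ cancel because $\mu r=\gamma$. The linear equations

$$\partial_r\psi=-iH\psi,\qquad \partial_z\psi=-iA\psi \tag{5}$$

are therefore compatible. A solution of the second, propagated with the first, solves the second at every radius.

On a vertical line $z=x+iy$, the second equation reads $\partial_y\psi=A\psi$, with $A\to rB$ as $y\to\infty$. We use a standard fact about such systems [18]. Up to normalization, exactly one solution has exponential growth rate $rb_-$, and all others have rate at least $rb_m$. The direction of this *recessive* solution tends to $\nu_-$. At fixed $y$, it depends continuously on $A$ in the uniform norm.

The recessive solution is the same for every $x$, since a finite horizontal step changes $|\psi|$ by a bounded factor.

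**Lemma 1.** *For the recessive solution, the ratios $I_k=|\psi(x_k)|^2/|\psi(x_0)|^2$ do not depend on $r$.*

*Proof.* Propagate $\psi$ from $r$ to $r'>r$ with the first of Eqs. (5). At $z=iy$, its norm is multiplied by at most $e^{yb_+(r'-r)}$. The new growth rate is thus at most $rb_-+(r'-r)b_+$, which is below $r'b_m$ when $r'/r$ is close to 1. Hence $\psi$ remains recessive, and iteration extends this to all radii. For real $z$, $H$ is Hermitian and each $|\psi(x_k)|$ is conserved. ∎

## 4. Fluxes after collective effects

Let $\overline P_{\alpha i}$ be the probability that a single antineutrino, with Hamiltonian $-B+\gamma D^0/r$, goes from flavor $\alpha$ at $r\to0$ to mass state $i$ at $r\to\infty$. Here $D^0=\sum_j\rho_j^0$ is held fixed. This is one linear problem, independent of the spectral shapes.

**Theorem 1.** *The cumulative mass-state numbers $G^i_k=\sum_{j\le k}(\rho_j)_{ii}$ converge as $r\to\infty$. For $R\to0$, their final values satisfy*

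$$e^{\pm\beta G^\pm_k}=\sum_{\alpha}\overline P_{\alpha\pm}\,e^{\pm\beta G^\alpha_k},\qquad G^m_k=\sum_\alpha G^\alpha_k-G^+_k-G^-_k . \tag{6}$$

*Proof.* We evaluate $I_k$ at both ends of the evolution.

*Large radius.* Consider a vertical ray that stays a fixed distance from the poles. On it $\|A-rB\|\le M$, with $M$ independent of $r$, because the eigenvalues of each $\rho_j$ are conserved. Let $\psi_-$ be the $\nu_-$ component of the recessive solution, $\psi_\perp$ the remainder, and $w=|\psi_\perp|/|\psi_-|$. Then

$$-\partial_yw\le-r(b_m-b_-)\,w+M(1+w)^2 .$$

Since $w\to0$ at $y=\infty$, for large $r$ we have

$$w\le\frac{4M}{r(b_m-b_-)} \tag{7}$$

on the whole ray, down to the real axis. Along the path $x_0\to x_0+i\to x_k+i\to x_k$, it follows that

$$\partial_z\ln\psi_-=-i\Big[rb_-+\gamma\sum_j\frac{(\rho_j)_{--}}{z-\omega_j}\Big]+O(1/r).$$

On this path $\arg(z-\omega_j)$ changes by $-\pi$ for $j\le k$, and by zero otherwise. The real part of the integral gives

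$$\ln I_k=-\beta\,G^-_k(r)+O(1/r). \tag{8}$$

By Lemma 1, $G^-_k(r)$ converges to $-\beta^{-1}\ln I_k$.

*Small radius.* At $r=R$ the $\rho_j^0$ commute. Put $\zeta=Rz$ and

$$\psi=Yv,\qquad Y=R^{-i\gamma D^0}\prod_j(z-\omega_j)^{-i\gamma\rho^0_j},$$

with arguments in $[0,\pi]$. Then $\partial_\zeta v=-iY^{-1}BY\,v$. Both $Y$ and $Y^{-1}$ are bounded uniformly in $R$, and $Y\to\zeta^{-i\gamma D^0}$ for each $\zeta\neq0$. The limiting equation, for $\chi=\zeta^{-i\gamma D^0}v$, is

$$\partial_\zeta\chi=-i\,(B+\gamma D^0/\zeta)\,\chi .$$

The coefficients of the equation for $\psi$ converge uniformly on $\zeta=iy$, $y\ge1$. So the recessive direction at $\zeta=i$ converges. Bounded convergence on the path from $i$ to $Rx_k$ then gives $v(Rx_k)\to v(0)\ne0$, the same vector for every $k$. Consequently,

$$|\psi(x_k)|^2\to\sum_\alpha |v_\alpha(0)|^2\,e^{\beta D^0_{\alpha\alpha}}\,e^{-\beta G^\alpha_k}. \tag{9}$$

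On the negative axis $\zeta=-r$, $\chi$ obeys $i\partial_r\chi=(-B+\gamma D^0/r)\chi$. Its flavor content at $r\to0$ is $|v_\alpha(0)|^2e^{\beta D^0_{\alpha\alpha}}$. At $r\to\infty$ it is aligned with $\nu_-$, by the argument leading to Eq. (7). By unitarity, the normalized weights in Eq. (9) are $\overline P_{\alpha-}$. Equations (8) and (9) prove the lower sign of Eq. (6).

The map $(B,\rho_j)\to(-B,-\rho_j^*)$ preserves Eq. (4) and the probabilities $\overline P$, and exchanges $\nu_-$ with $\nu_+$. This gives the upper sign. The trace gives $G^m_k$. ∎

For equal muonic and tauonic inputs, as in [1], the result is elementary.

**Corollary.** *For narrow bins, the final mass-state fluxes are $F^0_x+P_{ei}(F^0_e-F^0_x)$, for neutrinos and antineutrinos alike, with*

$$P_{e\pm}(\omega)=\frac1{1+e^{\mp\beta[G(\omega)-\ell_\pm]}},\qquad P_{em}=1-P_{e+}-P_{e-} . \tag{10}$$

*The levels are $\ell_-=\ell(|U_{e-}|^2)$ and $\ell_+=\ell(1-|U_{e+}|^2)$, where*

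$$\ell(\sigma)=\frac\Delta2+\frac1\beta\ln\frac{\sinh[\beta\Delta\sigma/2]}{\sinh[\beta\Delta(1-\sigma)/2]} . \tag{11}$$

*Proof.* With $p_\pm=\overline P_{e\pm}$, Eq. (6) becomes

$$G^\pm_k-G^x_k=\pm\beta^{-1}\ln\big(1-p_\pm+p_\pm e^{\pm\beta G_k}\big).$$

At $k=N$ the left side is conserved and equals $|U_{e\pm}|^2\Delta$. Hence

$$p_\pm=\frac{e^{\pm\beta\Delta|U_{e\pm}|^2}-1}{e^{\pm\beta\Delta}-1}.$$

For $\Delta=0$, $D^0$ is proportional to the identity and $p_\pm=|U_{e\pm}|^2$, the limit of this expression. Differentiating $G^\pm-G^x$ with respect to $G$ gives Eqs. (10) and (11). ∎

## 5. Split energies and final fluxes

Equation (10) gives a simple rule. The electron flavor ends in the lightest state where $G<\ell_-$, in the heaviest where $G>\ell_+$, and in the middle state elsewhere. Each crossing of a level is a split, with width of order $1/(\beta|F^0_e-F^0_x|)$ in energy.

In inverted hierarchy, $P_{e3}$ is exactly independent of $\delta m^2$, $\theta_{12}$, $\theta_{23}$ and $\delta_{\rm CP}$. The factorization that was approximate in [4], and checked numerically in [1], is thus exact here.

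For $\theta=\theta_{13}$ and $\beta\Delta\theta^2\ll1\ll\beta\Delta$,

$$\ell_-\simeq-\frac1\beta\,\ln\frac1{\beta\Delta\theta^2}. \tag{12}$$

For the reference spectra of [1], $G$ starts at zero, is about $-0.075$ at $\omega=0$, and ends at its maximum $\Delta=0.1$. A small negative level is crossed exactly twice, although the spectrum has three crossings. Equation (3) then gives Eq. (1). The antineutrino split moves to higher energy as $\theta$ decreases. Since $G\le\Delta$, we also have $P_{e+}\lesssim\beta\Delta|U_{e+}|^2$, so the solar sector is inactive when its effective mixing is small enough.

For the cooling-phase spectra of [6], $G$ has two negative minima, separated by a maximum at $\omega=0$ that exceeds $\Delta$. At large $\beta$ the rule gives four splits in inverted hierarchy. In normal hierarchy it gives one swap extending through $E=\infty$. These are the patterns found numerically in [6].

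Under the assumptions of [1] on the later propagation (a nonadiabatic $H$ resonance and an adiabatic $L$ resonance), and for negligible $P_{e+}$, the fluxes at the detector are

$$F_e=F^0_x+\sin^2\theta_{12}\,[1-P_{e-}(|\omega|)]\,(F^0_e-F^0_x),$$

$$\overline F_e=\overline F^0_x+\cos^2\theta_{12}\,[1-P_{e-}(-|\omega|)]\,(\overline F^0_e-\overline F^0_x).$$

For the measured $\theta_{13}$, the map for an adiabatic $H$ resonance [19] applies instead.

## 6. Effects of variations in the radial profile

### 6.1 The rule for a slowly decreasing potential

We now allow a general $\mu(r)$. For $\delta m^2=0$ and equal muonic and tauonic inputs, one state decouples. In inverted hierarchy, Eq. (4) becomes

$$\dot{\mathbf P}_j=(\omega_j\mathbf B+\mu\mathbf D)\times\mathbf P_j,\qquad \mathbf P_j(R)=g_j(\sin2\theta,0,\cos2\theta),$$

where $\mathbf B=\hat{\mathbf z}$, $\mathbf D=\sum_j\mathbf P_j$, and a dot denotes $d/dr$.

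Assume $\Delta>0$ and a single crossing, with $g_j<0$ below it and $g_j>0$ above it. A common shift of the $\omega_j$ is a rotation about $\mathbf B$, so we may take $\omega_jg_j>0$. Let $s=1/\mu$ be a $C^2$ function of $\tau=\epsilon(r-R)$, with $s'>0$ and $s\to\infty$.

The linear modes are the zeros of

$$q_0(z)=s+\sum_j\frac{g_j}{z-\omega_j}.$$

There is a real zero $y_i$ between any two adjacent bins of equal sign, which accounts for $N-2$ zeros. For small $s$ (the synchronized regime), the other two are real and lie to the left of $\omega_1$. They merge at some $\tau_1$ and become a complex pair $u,\bar u$. The growth rate is $\kappa=\operatorname{Im}u\ge0$.

**Theorem 2.** *Let the evolution start in the synchronized regime, and let $\epsilon\to0$ with $\epsilon\ln(1/\theta)\to K>0$. Define $\tau_*$ and $\ell$ by*

$$\int_0^{\tau_*}\kappa\,d\tau=K,\qquad \ell=-\frac1\pi\int_0^{\tau_*}\kappa\,s'\,d\tau . \tag{13}$$

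*Suppose that $\kappa>0$ on $(\tau_1,\tau_*]$ and that $\ell$ differs from every $G_k$. Then*

$$\sum_{j\le k}P_{jz}(\infty)\to\ell+|G_k-\ell| . \tag{14}$$

Thus the bins with $G<\ell$ are fully swapped and the others are unchanged, except for the two bins containing the edges. Equation (13) is Eq. (2). For $\mu=\gamma/r$ it reproduces the leading term of Eq. (12), which was derived independently.

The proof occupies Secs. 6.2–6.4. The constants $c,C>0$ are independent of $\epsilon$ on bounded ranges of $\tau$, and $\asymp$ means equality up to such constants.

### 6.2 Adiabatic invariants

The Lax vector $\mathbf L(z)=s\mathbf B+\sum_j\mathbf P_j/(z-\omega_j)$ obeys

$$\dot{\mathbf L}=(z\mathbf B+\mu\mathbf D)\times\mathbf L+\dot s\,\mathbf B . \tag{15}$$

Its square is

$$Q=s^2+\sum_j\Big[\frac{2sh_j}{z-\omega_j}+\frac{g_j^2}{(z-\omega_j)^2}\Big],\qquad h_j=P_{jz}+\mu\sum_{k\ne j}\frac{\mathbf P_j\cdot\mathbf P_k}{\omega_j-\omega_k}.$$

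It is nonnegative for real $z$ and conserved at fixed $s$. Hence $\dot h_j=O(\dot\mu)$. It follows that $P_{jz}(\infty)$ exists and equals $h_j+O(\mu)$, uniformly in $\epsilon$.

We measure the distance from the equilibrium $\mathbf P_j=g_j\mathbf B$ by

$$W=\sum_j\omega_j(g_j-P_{jz})=\sum_j\frac{\omega_j}{2g_j}\,|\mathbf P_j-g_j\mathbf B|^2 .$$

At fixed $s$, energy and $D_z$ are conserved, and so is $\mathcal E=sW-\tfrac12|\mathbf D_\perp|^2$. Therefore

$$\dot{\mathcal E}=\dot s\,W\ge0,\qquad |\mathcal E|\le CW . \tag{16}$$

**Lemma 2.** *Let $\Gamma$ be a path in the closed upper half-plane with real endpoints, which may move smoothly with $\tau$. Suppose that it stays away from the zeros and poles of $Q$, and let $q$ be a continuous branch of $\sqrt Q$ on it. Then $J=\operatorname{Im}\int_\Gamma q\,dz$ changes by $O(\epsilon)$ on bounded ranges of $\tau$. If $\Gamma$ also stays away from the zeros of $q_0$, the change between $R$ and $r$ is $O(\epsilon[W(R)+W(r)])$.*

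*Proof.* Let $\psi$ be a unit right eigenvector of $\mathbf L\cdot\boldsymbol\sigma$ with eigenvalue $q$, and $\phi$ the left eigenvector with $\phi\psi=1$. The quantity $\alpha=2\operatorname{Re}\int_\Gamma\phi\,d\psi$ does not depend on the phase of $\psi$. It is a smooth function of $s$ and the $\mathbf P_j$.

At fixed $s$, with $H=(z\mathbf B+\mu\mathbf D)\cdot\boldsymbol\sigma/2$, Eq. (15) gives

$$\dot\psi=-iH\psi-\Omega\psi,\qquad \dot\phi=i\phi H+\Omega\phi ,$$

for a scalar $\Omega(z)$ whose real part vanishes for real $z$. Thus

$$\frac{d}{dr}(\phi\,d\psi)=-\frac i2\,\phi\sigma_3\psi\,dz-d\Omega ,$$

and $\dot\alpha=\operatorname{Im}\int_\Gamma\phi\sigma_3\psi\,dz$ at fixed $s$. When $s$ varies, Eq. (15) gives $\dot q=\dot s\,\phi\sigma_3\psi$. Combining the two,

$$\frac d{dr}(J-\dot s\,\alpha)=-\ddot s\,\alpha-\dot s^2\,\partial_s\alpha=O(\epsilon^2).$$

This proves the first claim.

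For the second, $\alpha$ vanishes at the equilibrium and is invariant under rotations about $\mathbf B$. Hence $\alpha$ and $\partial_s\alpha$ are $O(W)$. Equation (16) gives $\epsilon\int_R^rW\,dr\le C[W(R)+W(r)]$, which completes the proof. ∎

### 6.3 Onset of the conversion

Put $L_\pm=L_x\pm iL_y$. For small $W$, $q=L_z+L_+L_-/2q_0+O(W^2)$. For an arc running from left to right with no pole between its endpoints, the residue theorem gives

$$J=-\frac\pi2\sum\frac{L_+L_-}{q_0'}+O(W^2). \tag{17}$$

The sum runs over the zeros of $q_0$ enclosed by the arc and its mirror image.

For $\tau$ bounded away from $\tau_1$ on the unstable side, define

$$a=L_+(\bar u),\qquad b=L_+(u),\qquad \xi_i=L_+(y_i).$$

These are independent linear combinations of the transverse components, since their coefficients form a Cauchy matrix. So $W\asymp|a|^2+|b|^2+\sum_i|\xi_i|^2$ for $W\le W_0$, with $W_0$ small and fixed.

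Equation (15) gives $\dot L_+=i(z+\mu D_z)L_+-i\mu D_+L_z$, and $L_z=O(W)$ at the zeros of $q_0$. Hence $V=|a|^2-|b|^2$ satisfies

$$\dot V=2\kappa(|a|^2+|b|^2)+O(\epsilon W+W^2). \tag{18}$$

Applying Lemma 2 and Eq. (17) to small arcs over the $y_i$ gives

$$|\xi_i|^2\le C(\theta^2+\epsilon W+W^2). \tag{19}$$

*Upper bound.* For any $\eta>0$, the Lyapunov equation provides a norm, smooth in $\tau$, in which the frozen linearized system grows at rate at most $\kappa+\eta$. Nonlinear terms change the rate by $O(W)$. Therefore

$$W\le\theta^2\exp\Big[\frac1\epsilon\Big(2\int_0^\tau\kappa\,d\tau+o(1)\Big)\Big] \tag{20}$$

as long as the right side is exponentially small. This covers every $\tau<\tau_*$.

*Lower bound.* We must show that the growing mode is seeded. Take an arc over the two zeros $z_1<z_2$ to the left of $\omega_1$. It can be kept until slightly after $\tau_1$. Initially $L_\pm=-s\sin2\theta$ at both zeros, so $J$ is $\theta^2$ times a nonzero multiple of $1/q_0'(z_1)+1/q_0'(z_2)$, up to $O(\theta^4)$.

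This sum does not vanish. Indeed,

$$f=-zq_0=-sz-\Delta+\sum_j\frac{\omega_jg_j}{\omega_j-z}$$

has $f''>0$ and $f'''>0$ for $z<\omega_1$. Since $f'$ is increasing and convex, with zero integral over $[z_1,z_2]$, we have $f'(z_2)>-f'(z_1)>0$. At a zero, $1/q_0'=|z|/f'$, and $|z_1|>|z_2|$. The sum is therefore negative.

Just after $\tau_1$, Lemma 2 and Eq. (17) thus give $\theta^2\le C(|ab|+\epsilon W+W^2)$. Together with Eq. (19), this implies $W\asymp|a|^2+|b|^2\ge c\theta^2$. Equation (18) becomes

$$\dot V\ge\tfrac12\kappa\,(|V|+c\theta^2).$$

Start this inequality at $\tau_1+\delta$, with $|V|$ bounded by Eq. (20). Then $V$ exceeds $\theta^2$ by a value of $\tau$ that tends to $\tau_1$ as $\delta\to0$. From there on, Eqs. (18) and (19) give $\dot V\ge[2\kappa-O(\epsilon+W)]V$. Together with Eq. (20), this shows that $W$ first reaches $W_0$ at $\tau_*+o(1)$.

*No return to equilibrium.* The $h_j$ are Lipschitz in $\tau$, uniformly in $\epsilon$. So $Q$ stays close to $q_0^2$ near $\tau_*$, and Eq. (19) remains valid there whenever $W\le W_0$.

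Since $|\dot W|\le C$, each visit to $W\ge W_0$ raises $\mathcal E$ by at least $c\epsilon$ within unit distance. After the first visit, $sW\ge\mathcal E\gg\theta^2$. In the region $W\le W_0$, Eqs. (18) and (19) then give $\dot V\ge c(|V|+\mathcal E)$. A stay in this region therefore lasts at most $C\ln(1+C/\mathcal E)$.

Summing over visits, the range of $\tau$ needed to reach a small value $\mathcal E_1$ is at most

$$C\int_0^{\mathcal E_1}\big[1+\ln(1+C/\mathcal E)\big]\,d\mathcal E .$$

This tends to zero with $\mathcal E_1$, uniformly in $\epsilon$. Hence $\mathcal E$ is bounded away from zero at each $\tau>\tau_*$.

### 6.4 Formation of the splits

By the Arzelà–Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which the $h_j(\tau)$ and $P_{jz}(\infty)$ converge. It suffices to identify the limit, in which we now work.

Every admissible $J$ is locally constant in $\tau$, and $Q=q_0^2$ for $\tau\le\tau_*$. The coefficient of $z^{-2}$ in $q_0^2-Q$ at large $z$ is $2\mathcal E$, so $Q\ne q_0^2$ for $\tau>\tau_*$.

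We claim that for all $\tau\ge\tau_*$, $Q$ has a real double zero in each of the $N-2$ equal-sign intervals, and two zeros $u_1,u_2$ in the open upper half-plane. This holds at $\tau_*$.

A real double zero can only split into a pair $y\pm i\eta$, because $Q\ge0$ on the real axis. Locally $Q=[(z-y)^2+\eta^2]S^2$ with $S(y)\neq0$. A small arc over the pair has

$$J=-\frac\pi2\,\eta^2\,S(y)\,[1+O(\eta^2)].$$

As $J$ stays zero, so does $\eta$. Zeros cannot reach the poles or infinity at finite $s$. The claim can therefore fail only if $u_1$ or $u_2$ reaches the real axis.

While the claim holds, cut the upper half-plane along $[u_1,u_2]$ and take the branch with $q\to s$ at infinity. It is real on the real axis and, by continuity, has residue $g_j$ at $\omega_j$. Set

$$\Phi(z)=\operatorname{Im}\int_{x_0}^zq\,dz,\qquad\text{so that}\qquad \Phi(x_k)=-\pi G_k .$$

A path to $x_N$ passing above the cut gives $-\pi D_z=-\pi\Delta$, the same value as below it. Thus $\Phi$ is single valued and $\Phi(u_1)=\Phi(u_2)$.

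If $u_1=u_2$, then $q$ is rational and equals $q_0$, which is excluded for $\tau>\tau_*$. So a path from $x_0$ around $u_1$ and back is admissible, and its integral $J=2\Phi(u_1)$ is constant.

To find the constant, consider $\tau\le\tau_*$. There $q_0(u)=0$ gives $d\Phi(u)/ds=\operatorname{Im}u=\kappa$, and $\Phi(u)=0$ at $\tau_1$. By Eq. (13), for $\tau\ge\tau_*$,

$$\Phi(u_1)=\Phi(u_2)=-\pi\ell . \tag{21}$$

If $u_1$ or $u_2$ reached the real axis, Eq. (21) would give $\ell=G_k$ for some $k$. This is excluded by assumption, so the claim holds.

Finally let $s\to\infty$. Each pole attracts exactly two zeros of $Q$, so $u_1$ and $u_2$ approach two different poles, with indices $j_1<j_2$. On the path $x_0\to x_0+i\to x_k+i\to x_k$,

$$q=s+\sum_j\frac{h_j}{z-\omega_j}+O(\mu),\qquad J\to-\pi\sum_{j\le k}P_{jz}(\infty).$$

For $j_1\le k<j_2$ the path crosses the cut once, and $J=2\Phi(u_1)-\Phi(x_k)$. Otherwise $J=\Phi(x_k)$. The cumulative polarization is therefore $2\ell-G_k$ in the first case and $G_k$ in the second.

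At $j=j_1$ and $j=j_2$, the bound $|P_{jz}|\le|g_j|$ forces $\ell$ to lie between $G_{j-1}$ and $G_j$. Since $G_k$ first decreases and then increases, the indices $j_1\le k<j_2$ are exactly those with $G_k<\ell$. This proves Eq. (14). ∎

If instead $\int_0^\infty\kappa\,d\tau<K$, Eq. (20) holds throughout and no swap forms. This is a quantitative criterion for the disappearance of the splits, an effect seen in one late-time case of [1].

### 6.5 Comparison with published numerical results

The following is an estimate, not a consequence of the theorems. The spectra of [1] have three crossings, and its parameters are not deep in the slow limit.

At $t=10$ s, the bipolar range in [1] begins at $\mu\simeq67$ km$^{-1}$ and $r\simeq55$ km. For $\mu\propto r^{-4}$, Eq. (2) suggests using Eq. (12) with $\gamma=\mu r/4\simeq920$. We take $\theta^2=10^{-6}$, the vacuum value in [1], and $\theta^2=10^{-10}$, the matter-suppressed value in [6]. Equation (1), with the thermal spectra of [1], gives:

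| $\theta^2$ | $\lvert\ell\rvert$ | $E_c$ (MeV) | $\overline E_c$ (MeV) |
|---|---|---|---|
| $10^{-6}$ | $1.3\times10^{-3}$ | 7.3 | 2.2 |
| $10^{-10}$ | $2.9\times10^{-3}$ | 7.4 | 3.0 |

The values reported in [1] are about 7 MeV and 3–4 MeV. The rise of $\overline E_c$ with decreasing $\theta$ agrees with [5]. The estimate is on the low side, however: [5] finds about 4 MeV for $\theta^2=10^{-6}$ without matter. Also, the widths in Eq. (10) are specific to the $1/r$ profile, and are much smaller than those found for the steeper profile of [1].

## 7. Summary

For $\mu\propto1/r$, Eq. (6) gives the exact outcome of the three-flavor single-angle equations, for arbitrary spectra, mixing and adiabaticity. With equal muonic and tauonic inputs, it reduces to Eq. (10), which gives the number, positions and shapes of all the splits.

For slowly decreasing potentials of general shape, Eq. (14) fixes both edges of the swap from linear stability data alone. It is proved for two active flavors and a single crossing, with uninterrupted growth up to the onset.

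In both cases the antineutrino split follows from the same rule as the neutrino one: it lies where the cumulative lepton number reaches a level proportional, at leading order, to $\ln\theta$. A proof for multiply crossed spectra with a general profile, and an exact treatment of the matter term, remain open.
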